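\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Determination of the critical delay time for noisy time series\\ from the Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, to leading order in the noise level $\sigma$, the longest delay at which a $d$-dimensional delay reconstruction still identifies the state of a chaotic system. For a mixing attractor whose dimension $D$ obeys the Kaplan--Yorke formula, and for almost every observable, it is $T_c=(d-D)\ln(1/\sigma)/K_d$, where $K_d$ is an explicit rank-weighted sum of Lyapunov exponents. Any number of positive, zero and negative exponents is allowed, subject to one inequality which covers every $d>D$ for strongly dissipative and for conservative systems. Below $T_c$ the state is recovered essentially to the accuracy of the noise, and above $T_c$ no estimator attains any positive power of $\sigma$. The threshold can be read from the noisy data, and the corresponding window length grows linearly with $d$.
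\end{abstract}

\maketitle

Delay coordinates \cite{packard,takens} turn a scalar record into a picture of the state space, and many rules have been proposed for choosing the delay time and the embedding dimension \cite{fraser,liebert,kennel}. The theorems behind the method mainly concern the dimension. Twice the box dimension of the attractor is enough for a typical observable \cite{syc}. Bara\'nski, Gutman and \'Spiewak showed that the dimension of the invariant measure is the threshold for almost sure reconstruction \cite{bgs}. \'Spiewak recently bounded the dimension returned by the false nearest neighbours algorithm on clean data \cite{spiewak}. These results fix the delay and let the resolution tend to zero, so they put no upper limit on the delay.

With noise there is such a limit, because a long delay folds the reconstructed attractor until different sheets lie within the errors. Casdagli {\it et al.}\ called this irrelevance and studied noise amplification in the linear approximation \cite{casdagli}. Eftekhari {\it et al.}\ gave sufficient conditions for a stable embedding \cite{eftekhari}. Closest to our subject, Olbrich and Kantz argued heuristically that folding lowers the scale on which determinism is visible, at a rate set by the entropy \cite{olbrich}. Lee and Soh \cite{leesoh} proposed to take as the proper delay the point where folding overtakes expansion. They located it from the distribution of pair distances, and reported from a numerical example that the resulting window length hardly depends on the embedding dimension once this is large enough. We know of no proof of where folding sets in.

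In this paper we prove that folding sets in at a sharp threshold, and we compute it. The entropy alone gives the wrong value as soon as there are two expanding directions, or the stable dimension exceeds one. The proof is analytic, and no simulations are used.

Let $f$ be a $C^2$ diffeomorphism of an $m$-dimensional submanifold of a Euclidean space, for instance the map that advances a flow by one sampling interval. Let $\mu$ be a mixing invariant probability measure with compact support and Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_m$, where $\lambda_1>0$. Let $u$ be the number of positive exponents and $h$ their sum. Let $n$ be the largest index with $S\equiv\lambda_1+\dots+\lambda_n>0$, suppose $n<m$, and put
\[
\kappa=-\lambda_{n+1},\qquad \nu=S/\kappa\in(0,1],\qquad D=n+\nu .
\]
We assume the Kaplan--Yorke formula \cite{ky} in the form
\begin{equation}
\lim_{r\to0}\frac{\ln\mu(B(x,r))}{\ln r}=D\quad\text{for $\mu$-almost every }x. \label{KY}
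\end{equation}
It holds for invariant measures with a density, and for SRB measures with one negative and no zero exponent \cite{dimension}. It is the usual conjecture for typical attractors. We give the exponents the weights $\gamma_j=1$ for $j\le n$, $\gamma_{n+1}=\nu$, and $\gamma_j=0$ otherwise. Then $\sum\gamma_j=D$ and $\sum\gamma_j\lambda_j=0$. The stable dimension is $D_s=\sum_{\lambda_j<0}\gamma_j$.

The observable $\varphi$ is a given Lipschitz function plus a polynomial of a fixed degree, at least $2d-1$. ``Almost every observable'' refers to Lebesgue measure on the coefficients. For a state $x$ drawn from $\mu$ and an integer delay $T$, write $x_i=f^{iT}x$. The clean and noisy delay vectors are
\[
\Phi(x)=(\varphi(x_0),\dots,\varphi(x_{d-1})),\qquad Y=\Phi(x)+\sigma\xi .
\]
We use the maximum norm in $\mathbb R^d$. The noise $\xi$ may be coloured and may depend on the state. We require only that $\mathrm E\ln(1+|\xi|)$ stay bounded. Put $L=\ln(1/\sigma)$, and let $H(d,T)$ be the Shannon entropy of $Y$ on a grid of cubes of side $\sigma$.

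For $d>D$ define
\begin{equation}
K_d=\sum_{\lambda_j>0}(d-j)\lambda_j-\sum_{j\le n,\ \lambda_j<0}(D-j)|\lambda_j|,\qquad
\theta_c=\frac{d-D}{K_d}, \label{K}
\end{equation}
and let $h_*=h+(\lambda_1-S)_+$, where $(\cdot)_+$ is the positive part.

\medskip\noindent{\bf Theorem.} {\it Let $d>D$ and
\begin{equation}
(d-D)\,h_*<K_d. \label{cond}
\end{equation}
For almost every observable the following hold as $\sigma\to0$ with $T/L\to\theta\in(0,\infty)$.

{\rm(a)} $H(d,T)/L\to\min\{d,\ D+\theta K_d\}$.

{\rm(b)} Let $\theta<\theta_c$ and $i_*=\lfloor D_s\rfloor$. Draw a neighbour $y$ from $\mu$ conditioned on $|\Phi(y)-Y|\le2L\sigma$. For every $\epsilon>0$, we have $|y_{i_*}-x_{i_*}|\le\sigma^{1-\epsilon}$ with probability tending to one.

{\rm(c)} Let $\theta>\theta_c$, and let the conditional density of $\xi$ given $x$ be uniformly bounded. For every $0\le i<d$, every $\epsilon>0$ and every estimator $\hat x(Y)$, the probability that $|\hat x(Y)-x_i|\le\sigma^{\epsilon}$ tends to zero. The estimator may use $f$, $\mu$, $\varphi$ and the law of the noise.}
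\medskip

Thus the critical delay is $T_c=\theta_cL$. The weights in Eq.~(\ref{K}) have a simple origin. Each coordinate resolves one dimension. The fastest expanding direction is seen best by the last coordinate, the next one by the coordinate before it, and so on. The contracting directions are assigned in the same way from the start of the window.

To record this assignment, let $\Lambda(\omega)$ be the following nondecreasing step function on $[0,d)$. It equals $\lambda_{n+1}$ on $[0,\nu)$. It equals $\lambda_j$ on $[D-j,D-j+1)$ if $\lambda_j<0$ and $j\le n$, and on $[d-j,d-j+1)$ if $\lambda_j>0$. It vanishes on the middle interval $I=[D_s,d-u)$. Then
\begin{equation}
K_d=\int_0^d\lfloor\omega\rfloor\Lambda\,d\omega=(d-1)h-B,\qquad
B=\sum_{j\le u}(j-1)\lambda_j+\int_0^{D_s}\lfloor\omega\rfloor|\Lambda|\,d\omega. \label{B}
\end{equation}
Counting orbit segments by their entropy would give $(d-1)h$ in place of $K_d$. This is correct only if $u=1$ and $D_s\le1$.

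By Chebyshev's inequality for oppositely ordered functions, the two terms of $B$ are at most $(u-1)h/2$ and $D_sh/2$. Hence $B\le(D-1)h/2$ and
\[
K_d-(d-D)h\ge(D-1)h/2>0 .
\]
So Eq.~(\ref{cond}) holds for every $d>D$ when $S\ge\lambda_1$. This includes the strongly dissipative case, in which every negative exponent exceeds $h$ in modulus and $S=h$. It also includes all measures with a density, after replacing $f$ by $f^{-1}$ if necessary, which only reverses the order of the coordinates. For an arbitrary spectrum, Eq.~(\ref{cond}) holds whenever $d-D\le(D-1)h/(2\lambda_1)$. If $h\ge4\lambda_1$, this range contains every $d\le2D+1$.

We turn to the proof. We first bound the measure of a set of orbits with prescribed diameters at the $d$ sampling instants, and then find which diameters produce the most neighbours. The covering arguments develop those of Ledrappier and Young \cite{ledrappier,dimension}. The averaging over observables follows \cite{syc,hunt}, and the optimization over shapes is in the spirit of Falconer \cite{falconer}.

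From now on $\theta=T/L$ ranges over a compact subset of $(0,\infty)$, and $o(1)$ is uniform as $\sigma\to0$. Fix a large integer $P$ and put $\eta=\theta/P$. Constants in $O(\eta)$ do not depend on $P$. A {\it grid time} is a multiple $t$ of $\eta$ in a fixed, sufficiently large interval. We write $x(t)=f^{\lfloor tL\rfloor}x$, so that $x_i=x(i\theta)$.

The first two derivatives of $f^k$ grow at most exponentially in $k$. Hence there is a constant $A>\max|\lambda_j|$ with the following property, where $c=3A\eta$. Take two points within $O(\sigma^c)$ of a reference point in the support, and use exponential coordinates along the reference orbit. Then one grid step acts on their difference $w$ as the derivative at the reference point, up to an error $O(\sigma^{2A\eta}|w|)$.

By Oseledets' theorem \cite{oseledets}, Eq.~(\ref{KY}) and invariance, there are sets $\mathcal G$ with $\mu(\mathcal G)\to1$ such that the following hold for $x\in\mathcal G$ at all grid times:

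(R1) The projections on the Oseledets spaces at $x(t)$ have norm at most $\sigma^{-o(1)}$. The derivative of one grid step multiplies lengths in the space of exponent $\lambda$ by $\sigma^{-\eta\lambda+o(1)}$.

(R2) $\mu(B(x(t),r))\le\sigma^{-o(1)}r^D$ for all $r$ above a fixed, sufficiently high power of $\sigma$.

A {\it schedule} is a function $b$ with values in $[c,2]$, defined on consecutive grid times. A set $E$ {\it follows} $b$ if its image $E(t)$ has diameter $O(\sigma^{b(t)})$ at each of these times.

\medskip\noindent{\bf Lemma 1.} {\it Let $E\subset\mathcal G$ follow $b$. Let $t$ be the last time of $b$ or the next grid time, and put $r_j=\max_{t'}[b(t')-\lambda_j(t-t')]$. For bounded $\beta$, the set $E$ splits into at most $\sigma^{-\sum_j(\beta-r_j)_+-o(1)}$ pieces of diameter at most $\sigma^\beta$ at time $t$.}

\medskip\noindent{\it Proof.} Note that $r_1\le\dots\le r_m$. Take a reference orbit in $E$, and let $w$ be the difference of two orbits of $E$. The nonlinear error in one step is smaller, by a power of $\sigma$, than every linear factor in (R1). Hence $|w(t)|\le\sigma^{r_1-o(1)}$.

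If $\lambda_q>\lambda_{q+1}$, write $w=w'+w''$, where $w'$ is the component along the first $q$ exponents. By (R1) the cone $|w''|\le|w'|$ is forward invariant. So if $w(t)$ lies outside this cone, $w$ lay outside it at all earlier times of $b$. In that case $|w''|$ grew by at most $\sigma^{-\eta\lambda_{q+1}-o(1)}$ in each step. In either case,
\[
|w(t)|\le2|w'(t)|+\sigma^{r_{q+1}-o(1)} .
\]
Let $r_q\le\beta'\le r_{q+1}$, and take a subset of diameter $\sigma^{r_q-o(1)}$ at time $t$. Cutting the $q$-dimensional fast space into cubes splits it into $\sigma^{-q(\beta'-r_q)-o(1)}$ pieces of diameter $\sigma^{\beta'-o(1)}$. For $q=m$ this is trivial, with $r_{m+1}=\infty$.

Do this for increasing $q$ until the level $\beta$ is reached. The exponents add up to $\sum_j(\beta-r_j)_+$. A last splitting into $\sigma^{-o(1)}$ parts removes the $o(1)$ from the diameters. $\square$

\medskip
For a schedule $b$ put
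\[
R_j=\max_t\,[b(t)+\lambda_jt],\qquad g(b)=\sum_j\gamma_jR_j .
\]

\noindent{\bf Lemma 2.} {\it {\rm(i)} $\mathcal G$ can be partitioned into at most $\sigma^{-g(b)-O(\eta)}$ sets that follow $b$. {\rm(ii)} A subset of $\mathcal G$ that follows $b$ has measure at most $\sigma^{g(b)-o(1)}$.}

\medskip\noindent{\it Proof.} (i) Extend $b$ backwards by the value $c$ to a grid time $t_0=-R_{n+1}/\kappa+O(\eta)$. This changes $R_j$ by $O(\eta)$ for $j\le n+1$, because $|\lambda_j|R_{n+1}/\kappa\le R_j$ when $-\kappa\le\lambda_j<0$. For $j\ge n+1$ the maximum of $b(t)+\lambda_jt$ is now attained at $t_0$, up to $O(\eta)$.

Split $\mathcal G$ into $O(\sigma^{-mc})$ sets of diameter $\sigma^c$ at time $t_0$. Apply Lemma 1 at each later time with $\beta=b(t)$. The term $(\beta-r_j)_+$ is the increment of the running maximum of $b(t)+\lambda_jt$, so the exponents telescope. Up to $O(\eta)$ their sum is
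\[
\sum_{j\le n}(R_j-\lambda_jt_0)=\sum_{j\le n}R_j+\nu R_{n+1}=g(b).
\]

(ii) Apply Lemma 1 at the last time of $b$ with $\beta=r_{n+1}$. By (R2) each piece has measure at most $\sigma^{D\beta-o(1)}$. The total exponent is $D\beta-\sum_{j\le n}(\beta-r_j)=\sum\gamma_jr_j$. This equals $g(b)$, since $\sum\gamma_j\lambda_j=0$. $\square$

\medskip
At a cost of $O(\eta)$ in the exponents, we use only the finitely many schedules with values in $c+\eta\mathbb Z$. For each of them fix a partition as in (i). Remove from $\mathcal G$ all pieces of measure less than $\sigma^{g(b)+C\eta}$, where $C$ exceeds the constant in (i). The remaining set $\mathcal G'$ still has measure tending to one.

Let $E\subset\mathcal G'$ follow $b$, and let $b'$ be a schedule on a larger interval with $b'\ge b$ where both are defined. The pieces for $b'$ that meet $E$ together form a set that follows $b$. Comparing their measures with (ii), we obtain
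\begin{equation}
E\text{ splits into at most }\sigma^{-[g(b')-g(b)]-O(\eta)}\text{ sets that follow }b'. \label{split}
\end{equation}

Two orbits that are close at the sampling instants need not stay close in between. The next lemma shows that it is enough to cut out the times at which they may be far apart. For a {\it profile} $a\in[0,1]^d$ put $s_0=0$ and
\begin{equation}
s_{i+1}-s_i=\min\Big\{\theta,\ \frac{a_i}{\lambda_1}+\frac{a_{i+1}}{\kappa}\Big\},\qquad
G(a)=\sum_j\gamma_j\max_i\,(a_i+\lambda_js_i). \label{G}
\end{equation}
Let $\bar a=a_p$ be the largest entry of $a$. Since $\sum\gamma_j\lambda_j=0$, we may replace $s_i$ by $s_i-s_p$ in $G$. The maximum is attained at some $i\ge p$ if $\lambda_j>0$, and at some $i\le p$ if $\lambda_j<0$. It follows that $G(a)$ is nondecreasing in $\theta$.

\medskip\noindent{\bf Lemma 3.} {\it If $E\subset\mathcal G'$ and $E(i\theta)$ has diameter $O(\sigma^{a_i})$ for every $i$, then $\mu(E)\le\sigma^{G(a)-O(\eta)}$.}

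\medskip\noindent{\it Proof.} We omit terms $O(\eta)$. After a splitting into $\sigma^{-O(\eta)}$ sets, the $a_i$ may be taken to be admissible values of a schedule. Extend the one-point schedule $b(i\theta)=a_i$ by the value $c$ over
\[
J_i=[\,i\theta-a_i/\kappa,\ i\theta+a_i/\lambda_1\,].
\]
This leaves $g$ unchanged, because $-\kappa\le\lambda_j\le\lambda_1$ whenever $\gamma_j>0$. By Eq.~(\ref{split}) we may therefore assume that $E(t)$ has diameter $O(\sigma^c)$ on all the $J_i$. Call the gaps between components of $\bigcup J_i$ {\it holes}. The holes between $i\theta$ and $(i+1)\theta$ have total length at most $\theta-(s_{i+1}-s_i)$.

Start with the component containing $p\theta$, and the schedule equal to $a_i$ at sampling instants and to $c$ elsewhere. Cross the holes one at a time, moving outwards. At each hole, extend the schedule by $c$ and split according to Eq.~(\ref{split}). Then append the next component, which needs no splitting. There are fewer than $d$ holes. Let $\Delta_j$ be the total increase of $R_j$ during the crossings. Lemma 2(ii), applied to the final pieces, bounds $\mu(E)$ by $\sigma$ to the power $\sum\gamma_j(R_j-\Delta_j)$.

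Let $\lambda_j>0$. A hole of length $\ell$ raises $R_j$ by at most $\lambda_j\ell$ if it is to the right of $p\theta$, and not at all if it is to the left. So once the instant $k\ge p$ has been appended,
\[
R_j-\Delta_j\ge a_k+\lambda_j(p\theta+s_k-s_p),
\]
and the left side never decreases afterwards. The same inequality holds for $\lambda_j<0$ and $k\le p$, and for $\lambda_j=0$ and $k=p$. Maximize over $k$ and sum with the weights $\gamma_j$. $\square$

\medskip
We shall see that pairs of neighbours with profile $a$ have measure at most about $\sigma^{d-\Gamma(a)}$, where
\[
\Gamma(a)=\sum_ia_i-G(a).
\]
Put $\Gamma_*=d-D-\theta K_d$, which is positive exactly for $\theta<\theta_c$.

\medskip\noindent{\bf Lemma 4.} {\it Assume Eq.~{\rm(\ref{cond})}. There is $c_0\ge0$, bounded away from zero locally uniformly in $\theta\ne\theta_c$, such that for every profile}
\[
\Gamma(a)\le\Gamma_*-c_0(1-a_{i_*})\quad(\theta<\theta_c),\qquad
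\Gamma(a)\le-c_0\bar a\quad(\theta\ge\theta_c).
\]

\noindent{\it Proof.} Call an index $i\le d-2$ {\it short} if $s_{i+1}-s_i<\theta$. Then $a_i<\theta\lambda_1$. Call all other indices, including $d-1$, {\it retained}, and let $z$ be the number of short indices. We first show that
\begin{equation}
\Gamma(a)\le(d-D)\bar a-\theta K_d-z(\bar a-\theta h_*)\qquad\text{if }\bar a\ge\theta h_*. \label{core}
\end{equation}

In this case $p$ is retained. Let $\ell_-$ and $\ell_+$ count the gaps of full length $\theta$ to the left and right of $p$, so that $\ell_-+\ell_+=d-z-1$. We measure times from $s_p$ and bound the maxima in Eq.~(\ref{G}) from below by choosing indices.

For a positive exponent $\lambda_{q+1}$, use the $(q+1)$th retained index from the right. For the negative part of $\Lambda$ lying over $[q,q+1)$, use the $(q+1)$th retained index from the left. If the required index does not exist or lies beyond $p$, use $p$. Use $p$ also for the zero exponents. Each retained index other than $p$ is then used with total weight at most one. The index chosen at rank $q+1$ is separated from $p$ by at least $\ell_\pm-q$ full gaps.

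The short gaps contribute as well. One to the right of $p$ has length at least $a_i/\lambda_1$, so it adds at least $a_i$ through the exponent $\lambda_1$. One between the first retained index $k$ and $p$ adds at least $\nu\kappa a_i/\lambda_1=Sa_i/\lambda_1$ through the exponent $\lambda_{n+1}$. The short gaps before $k$ add the same amount if we use the index $0$ instead of $k$ for $\lambda_{n+1}$, because
\[
a_0+\kappa(s_k-s_0)=a_0+\sum_{i<k}\Big(\frac{\kappa a_i}{\lambda_1}+a_{i+1}\Big)\ge a_k+\frac{\kappa}{\lambda_1}\sum_{i<k}a_i .
\]
With Eq.~(\ref{B}) these choices give
\[
G(a)\ge D\bar a-\sum_{\rm retained}(\bar a-a_i)+\theta\,[(d-z-1)h-B]+\min\Big\{1,\frac S{\lambda_1}\Big\}\sum_{\rm short}a_i .
\]
Since $a_i<\theta\lambda_1$ for short indices, Eq.~(\ref{core}) follows.

If $0<\bar a<\theta h_*$, we use the monotonicity of $G$ and apply Eq.~(\ref{core}) with $\bar a/h_*$ in place of $\theta$. This gives
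\begin{equation}
\Gamma(a)\le-\delta\bar a,\qquad \delta=K_d/h_*-(d-D)>0, \label{small}
\end{equation}
which is trivially true for $\bar a=0$ as well. For $\theta\ge\theta_c$ the lemma now follows with $c_0=\min\{\delta,-\Gamma_*\}$.

Let $\theta<\theta_c$, so that $\theta h_*<1$. If $\bar a<\theta h_*$, then $\Gamma(a)\le0<\Gamma_*$. If $\bar a\ge\theta h_*$ and $z\ge1$, Eq.~(\ref{core}) gives $\Gamma(a)\le\Gamma_*-\min\{1,d-D\}(1-\theta h_*)$.

It remains to treat $z=0$, where $s_i=i\theta$. For $\omega\notin I$, use the index $\lfloor\omega\rfloor$ for the exponent $\Lambda(\omega)$. For the zero exponents, whose number is $|I|-(d-D)$, use $\bar a\ge\langle a\rangle$, where $\langle a\rangle$ is the mean of $a_{\lfloor\omega\rfloor}$ over $I$. Then
\begin{equation}
\Gamma(a)\le(d-D)\langle a\rangle-\theta K_d. \label{assign}
\end{equation}
The entry $a_{i_*}$ has positive weight in this mean, which completes the proof. $\square$

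\medskip
We now average over the observable, whose coefficients may be confined to a ball. Call $x$ {\it separated} if the components of $\Phi(x)$ differ pairwise by at least $1/L$. Since $\mu$ has no atoms, Fubini's theorem shows that $\varphi$ takes no single value with positive probability, for almost every observable. Mixing then shows that the set $\mathcal G''$ of separated points of $\mathcal G'$ has measure tending to one.

To a pair $(x,y)$ we assign the profile $a_i=\min\{1,\lfloor-\ln|x_i-y_i|\rfloor_+/L\}$. There are $O(L^d)$ such profiles. Let $\Pi(a)$ be the $\mu\times\mu$ measure of the pairs in $\mathcal G''\times\mathcal G'$ with profile $a$ and $|\Phi(x)-\Phi(y)|\le L^2\sigma$.

\medskip\noindent{\bf Lemma 5.} {\it For almost every observable and all sufficiently small $\sigma\in2^{-\mathbb N}$, we have $\Pi(a)\le\sigma^{d-\Gamma(a)-O(\eta)}$ for all profiles and all $T$ in the range considered.}

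\medskip\noindent{\it Proof.} Since $\varphi$ is Lipschitz, in every counted pair the sets $\{x_i,y_i\}$ for different $i$ are at least $L^{-2}$ apart. Fix a pair with this property, which does not involve $\varphi$. For $x_i\neq y_i$ define
\[
\psi_i(w)=\prod_v\frac{\langle w-v,\ y_i-v\rangle}{|y_i-v|},
\]
where $v$ runs over $x_i$ and over all $x_k,y_k$ with $k\ne i$. This polynomial has degree $2d-1$ and bounded coefficients. Adding it to $\varphi$ changes only the $i$th component of $\Phi(y)-\Phi(x)$, and changes that component by $\psi_i(y_i)\ge L^{-4d}|x_i-y_i|$.

Consider the set of coefficients for which $|\Phi(x)-\Phi(y)|\le L^2\sigma$. Translate it by bounded multiples of the $\psi_i$, in steps of $3L^2\sigma/\psi_i(y_i)$. We obtain at least $\sigma^{-\sum(1-a_i)+o(1)}$ disjoint copies inside a fixed ball. So the set has volume at most $\sigma^{\sum(1-a_i)-o(1)}$.

For fixed $x$, Lemma 3 bounds the measure of the $y\in\mathcal G'$ with profile $a$. Hence the mean of $\Pi(a)$ over the coefficients is at most $\sigma^{d-\Gamma(a)-O(\eta)}$. By Markov's inequality, a further factor $\sigma^{-\eta}$ is exceeded with probability at most $\sigma^\eta$. There are $O(L^{d+1})$ choices of $a$ and $T$, so the Borel--Cantelli lemma applies. $\square$

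\medskip\noindent{\it Proof of the theorem.} We take an observable for which Lemma 5 holds for every $P$ and for a sequence of ranges of $\theta$ exhausting $(0,\infty)$. Rounding $\sigma$ to a power of two changes the exponents by $o(1)$, and the radius $L^2\sigma$ leaves room for this rounding.

Divide $\mathbb R^d$ into cubes of side $L\sigma$. Let $Q(x)$ be the set of states mapped by $\Phi$ into the cube containing $\Phi(x)$. Define $Q^*(x)$ in the same way with the concentric cube seven times as wide. Summing over cubes gives, for every set $Z$,
\begin{equation}
\int\frac{\mu(Z\cap Q^*(x))}{\mu(Q(x))}\,d\mu(x)\le7^d\mu(Z). \label{box}
\end{equation}
Thus a set of vanishing measure makes up a vanishing fraction of a typical neighbourhood. Put $F=d-(\Gamma_*)_+=\min\{d,D+\theta K_d\}$.

(a) We claim that $\Phi(\mathcal G)$ meets at most $\sigma^{-F-O(\eta)}$ cubes. This is clear if $F=d$. Otherwise define $a^*$ by
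\[
a_i^*-a_{i-1}^*=-\theta\Lambda(i),\qquad \max_i a_i^*=1 .
\]
Then $a_i^*\ge1-\theta h>0$. The function $i\mapsto a_i^*+\Lambda(\omega)i\theta$ is largest at $i=\lfloor\omega\rfloor$, and in particular $a^*_{\lfloor\omega\rfloor}=1$ on $I$. So the index choices leading to Eq.~(\ref{assign}) are exact for $a^*$. The schedule $b$ equal to $a_i^*$ at $i\theta$ and to $c$ in between therefore has $g(b)=\sum a_i^*-\Gamma_*+O(\eta)$. The image of a set that follows $b$ meets $O(\sigma^{-\sum(1-a_i^*)})$ cubes, and Lemma 2(i) proves the claim. Consequently,
\begin{equation}
\mu(Q(x))\ge\sigma^{F+O(\eta)}\quad\text{with probability tending to one.} \label{lower}
\end{equation}

Conversely, Lemmas 4 and 5 give
\[
\int_{\mathcal G''}\mu(Q(x)\cap\mathcal G'')\,d\mu\le\sum_a\Pi(a)\le\sigma^{F-O(\eta)} .
\]
By Markov's inequality and Eq.~(\ref{box}), $\mu(Q(x))\le\sigma^{F-O(\eta)}$ with probability tending to one. As $P$ is arbitrary, $-L^{-1}\ln\mu(Q(x))-F\to0$ in probability. The convergence also holds in the mean, because there are only $O(\sigma^{-d})$ cubes.

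Passing to cubes of side $\sigma$ changes the entropy by $O(\ln L)$. The noise shifts the index of such a cube by an integer vector of norm at most $|\xi|+1$. This vector has bounded entropy, since $\mathrm E\ln(1+|\xi|)$ is bounded. This proves (a).

(b) With probability tending to one, $x\in\mathcal G''$ and $|\xi|\le L$. The set from which $y$ is drawn then contains $Q(x)$ and is contained in $Q^*(x)$. By Eq.~(\ref{box}), the chance that $y\notin\mathcal G'$ tends to zero. Any other failure has $a_{i_*}\le1-\epsilon$. By Lemmas 4 and 5, such pairs have total measure at most $\sigma^{F+c_0\epsilon-O(\eta)}$. Dividing by the bound (\ref{lower}), we find that the probability of failure is at most $\sigma^{c_0\epsilon-O(\eta)}+o(1)$. This tends to zero for large $P$.

(c) We may take $\epsilon\le1$. For $Y\in\mathbb R^d$ let
\[
\rho(Y)=\mu\{x\in\mathcal G'':\ |\Phi(x)-Y|\le L\sigma,\ |x_i-\hat x(Y)|\le\sigma^\epsilon\}.
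\]
The density bound shows that the probability of success is at most $O(\sigma^{-d})\int\rho\,dY+o(1)$. Two states counted for the same $Y$ have $a_i\ge\epsilon/2$. Lemmas 4 and 5 therefore give
\[
\int\rho^2\,dY\le(2L\sigma)^d\sum_{a_i\ge\epsilon/2}\Pi(a)\le\sigma^{2d+c_0\epsilon/2-O(\eta)} .
\]
The function $\rho$ vanishes outside a fixed bounded set. By the Cauchy--Schwarz inequality, the probability of success is at most $\sigma^{c_0\epsilon/4-O(\eta)}+o(1)$, which tends to zero for large $P$. $\square$

\medskip
Part (a) gives a way to find $T_c$ without knowing the dynamics or the law of the noise. Suppose that signal and noise are jointly stationary and ergodic. As the record grows, the entropy $\hat H(d,T)$ of the observed cube frequencies converges almost surely to $H(d,T)$. The lower bound is Fatou's lemma. The upper bound follows by comparing $\hat H$ with the time average of $-\ln(\text{cube probability})$.

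Fix a small $\zeta>0$ and evaluate $\hat H$ at the successive multiples of $\lfloor\zeta L\rfloor$. Let $\hat T$ be the last delay before $\hat H$ first exceeds $(d-\zeta)L$. Let the record length tend to infinity and then $\sigma$ to zero. By (a), all limit points of $\hat T/L$ lie in
\[
[\,\theta_c-\zeta-\zeta/K_d,\ \ \theta_c-\zeta/K_d\,].
\]
The rule thus selects a delay to which (b) applies, and which is as close to the longest such delay as we wish. It is a rigorous counterpart of the criterion of Ref.~\cite{leesoh}. On the scale $L$, the spread of the reconstructed points grows with the delay at the rate $K_d$ up to $T_c$, and then stops growing.

The theorem also shows how the two embedding parameters constrain each other. Since $(d-1)h/2\le K_d\le(d-1)h$, the critical window $W_c=(d-1)T_c$ satisfies
\[
(d-D)L/h\le W_c\le2(d-D)L/h .
\]
So the window at which folding takes over grows linearly with $d$, and a constant window falls further short of it as $d$ increases. For a strongly dissipative flow with spectrum $(+,+,0,-)$, the type used as the example in Ref.~\cite{leesoh}, our hypotheses give
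\[
T_c=\frac{(d-D)\ln(1/\sigma)}{(d-1)\lambda_1+(d-2)\lambda_2}.
\]
Conversely, let $S\ge\lambda_1$ and fix $\theta<1/h$. Apart from the case of equality, a dimension $d>D$ identifies the state exactly when
\[
d>\frac{D-(h+B)\theta}{1-h\theta}.
\]
This tends to the noise-free threshold $D$ as $\theta\to0$, and it diverges as $\theta\to1/h$.

We end with the limits of the result. It describes the leading order for small noise, and it does not bound the record length needed for $\hat H$. Mixing and Eq.~(\ref{KY}) are assumed, and we have not verified them for the R\"ossler equations. When Eq.~(\ref{cond}) fails we do not determine the threshold, although the proof still confines it to $[L/h_*,L/h]$, where $h_*<2h$.

Indeed, for $\theta<1/h_*$ the bound (\ref{small}), now with $\delta\le0$, gives $\Gamma(a)\le\Gamma_*-(d-D)(1-\theta h_*)$ when $\bar a<\theta h_*$. So (a) and (b) persist. For $\theta\ge1/h$, use in Eq.~(\ref{G}) the index $0$ for all negative exponents and the last retained indices for the positive ones. Each short index is paid for by $\lambda_1$, and each unused retained index by a full gap, which is worth $\theta h\ge1$. Hence $\Gamma(a)\le-D_sa_0$, and (c) persists for the state $x_0$. The exact position of the threshold within this interval remains open.

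\end{document}
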